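\documentclass[12pt,a4paper]{article}

\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{The order of the Tur\'an density of\\ augmentations of $3$-chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
For a graph $F$, let $F(r)$ be the $r$-uniform hypergraph obtained by adding one common set of $r-2$ new vertices to all edges of $F$, and let $\pi(F(r))$ be its Tur\'an density. Pikhurko, Yang and Zhu proved that $r^{-1}(\log r)^{-1-o(1)}\le\pi(F(r))\le r^{-1}$ for every $3$-chromatic graph $F$, and that the upper bound has the right order when $F$ is a triangle.

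We close this gap for all $3$-chromatic graphs.
\begin{itemize}
\item For all $n\ge r\ge2$, there is an $r$-graph on $n$ vertices with density at least $1/(288r)$ in which the link of every $(r-2)$-set is bipartite. Hence every $3$-chromatic graph $F$ satisfies
$$\frac1{288r}\le\pi(F(r))\le\frac1r.$$
This completes the determination of the order of $\pi(F(r))$ for all graphs $F$.
\item For every fixed $j\ge1$ and every $3$-chromatic graph $F$, the $j$-uniform Tur\'an density $\pi_j(F(r))$ also has order $1/r$.
\end{itemize}
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Tur\'an density; hypergraph augmentation; bipartite link; uniformly dense hypergraph

\section{Introduction and main results}

An \emph{$r$-graph} is a family of $r$-element subsets, called edges, of a vertex set. Given an $r$-graph $H$, we write $\mathrm{ex}(n,H)$ for the largest size of an $r$-graph on $n$ vertices with no copy of $H$. The limit $\pi(H)=\lim_{n\to\infty}\mathrm{ex}(n,H)/\binom nr$ is the \emph{Tur\'an density} of $H$.

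For graphs, this quantity is determined by the chromatic number. For $r\ge3$, few values are known; see the survey~\cite{Keevash}. It is therefore natural to ask for the order of magnitude of the density along a sequence of hypergraphs of growing uniformity.

We study this question for augmentations, also called suspensions. The \emph{$r$-augmentation} $F(r)$ of a graph $F$ has the edges $T\cup e$ with $e\in F$, where $T$ is a fixed set of $r-2$ new vertices. The \emph{link} of an $(r-2)$-set $T$ in an $r$-graph $G$ is the graph formed by the pairs $xy$ with $T\cup\{x,y\}\in G$. Thus forbidding $F(r)$ amounts to forbidding $F$ in all links. The best known example is $K_4(r)$, the daisy of Bollob\'as, Leader and Malvenuto~\cite{BLM}.

Two of the three possible regimes are understood. If $F$ is bipartite, then $F(r)$ is $r$-partite, and $\pi(F(r))=0$ by a theorem of Erd\H{o}s~\cite{Erdos}. If $\chi(F)\ge4$, then the construction of Ellis, Ivan and Leader~\cite{EIL} shows that $\pi(F(r))$ is bounded below by a positive absolute constant. The remaining case is $\chi(F)=3$.

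The first such graph is the triangle. Its augmentation is the $r$-graph $H_3^r$ with $r+1$ vertices and three edges, and it is known that $\pi(H_3^r)\le1/r$; see~\cite{MT,PYZ}. The lower bound $2^{1-r}$ of Frankl and F\"uredi~\cite{FF} was raised to $r^{-2}$ by Sidorenko~\cite{Sidorenko} and to $\Omega(r^{-2}\sqrt{\log r})$ by Clemen~\cite{Clemen}. Yang and Zhu~\cite{YZ} then obtained $\Omega(r^{-1}(\log r)^{-2-\varepsilon})$ by combining a checksum with local colourings. The strongest bounds to date are the following.

\begin{theorem}[Pikhurko, Yang and Zhu~\cite{PYZ}]\label{thm:PYZ}
As $r\to\infty$, we have $\pi(H_3^r)\ge(e^{-1}-o(1))/r$. For every fixed graph $F$ with $\chi(F)=3$,
$$\frac1{r(\log r)^{1+o(1)}}\le\pi(F(r))\le\frac1r.$$
\end{theorem}

As reported in~\cite{PYZ}, Pickhardt independently proved that $\pi(H_3^r)=\Theta(1/r)$. The first bound in Theorem~\ref{thm:PYZ} comes from caps in a projective space. That argument controls the number of edges on $r+1$ vertices and does not address longer odd cycles in the links. Theorem~\ref{thm:PYZ} therefore leaves the order of $\pi(F(r))$ open already for $F=C_5$.

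Call an $r$-graph \emph{locally bipartite} if the link of every $(r-2)$-set is bipartite. For $r=3$, the extremal problem for this class goes back to Erd\H{o}s and S\'os; see~\cite{FF}. Our main result is the following.

\begin{theorem}\label{thm:main}
For all integers $n\ge r\ge2$, there is a locally bipartite $r$-graph on $n$ vertices with at least $\frac1{288r}\binom nr$ edges.
\end{theorem}

This removes the logarithmic factor from Theorem~\ref{thm:PYZ}, with a constant that does not depend on $F$.

\begin{corollary}\label{cor:graphs}
Let $F$ be a graph with at least one edge.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\chi(F)=3$, then $\frac1{288r}\le\pi(F(r))\le\frac1r$ for every $r\ge2$.
\item As $r\to\infty$, the density $\pi(F(r))$ is $0$, $\Theta(1/r)$ or $\Theta(1)$ according as $\chi(F)=2$, $\chi(F)=3$ or $\chi(F)\ge4$.
\end{enumerate}
\end{corollary}

We have not optimized the constant. For the triangle it is weaker than $e^{-1}$, and we do not determine the asymptotic value of $r\pi(F(r))$.

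The construction can also be made uniformly dense. For a $j$-graph $\Gamma$, let $\mathcal K_r(\Gamma)$ be the family of $r$-sets all of whose $j$-subsets are edges of $\Gamma$. Following Reiher, R\"odl and Schacht~\cite{RRS}, call an $r$-graph $G$ on $n$ vertices \emph{$(d,\eta,j)$-dense} if
$$|G\cap\mathcal K_r(\Gamma)|\ge d\,|\mathcal K_r(\Gamma)|-\eta n^r$$
for every $j$-graph $\Gamma$ on the same vertex set. Let $\pi_j(H)$ be the supremum of all $d$ such that, for every $\eta>0$, there are arbitrarily large $(d,\eta,j)$-dense $r$-graphs with no copy of $H$. It was proved in~\cite{RRS} that $\pi_{r-2}(H_3^r)=2^{1-r}$. In contrast, there is no exponential decay when $j$ is fixed.

\begin{theorem}\label{thm:uniform}
Let $F$ be a graph with $\chi(F)=3$. For all $j\ge1$ and $r\ge j+2$,
$$\frac{1}{288(j+2)^{j+2}\,r}\le\pi_j(F(r))\le\frac1r.$$
\end{theorem}

\medskip
{\bf\noindent Notation.} We put $[n]=\{1,\ldots,n\}$, and we abbreviate $B\cup\{x\}$ to $B+x$ when $x\notin B$. All vertex sets are linearly ordered. The \emph{rank} of $x$ in a set $A\ni x$ is the number of elements of $A$ that are at most $x$.

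\subsection*{Organization and proof outline}

Section~\ref{sec:2} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:graphs}. The starting point is the labelling of Yang and Zhu~\cite{YZ}. They split the vertices into parts and give each $r$-set a label with two components. The first is a checksum, which confines a forbidden configuration with constant label to one part. The second is a sum of local colours, which excludes the configuration inside that part. The general bound in Theorem~\ref{thm:PYZ} is proved along the same lines. We can afford only $O(r)$ labels in total, and this requires a change in each component.

First, a fixed local colouring needs an unbounded number of colours even for pairs, because a large complete graph is not a union of boundedly many bipartite graphs. We therefore replace the sum of local colours by random multilinear forms over $\mathbb F_2$. The local colouring of a part then depends on the contents of all other parts, and the number of colours depends only on how many vertices of the $r$-set lie in the part. Random multilinear maps were used earlier for the Erd\H{o}s box problem~\cite{GRS,CPZ}.

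Second, a typical $r$-set meets a few parts in many vertices, and these parts need many colours. A linear checksum reserves the same amount of room for every part, so it pays the largest cost everywhere. We use a quadratic checksum that assigns room to a part according to its load, so only the average cost is paid. Its analysis rests on a monotonicity argument of the kind used by Levenshtein~\cite{Levenshtein} for single-deletion codes.

In Section~\ref{sec:3}, we prove Theorem~\ref{thm:uniform}. The first $j$ vertices of an $r$-set select an independent copy of the construction, and additional random labels keep these vertices off all odd cycles in the links.

\section{Results for locally bipartite \texorpdfstring{$r$}{r}-graphs}\label{sec:2}

We establish the following random version of Theorem~\ref{thm:main}. Its last property is needed only in Section~\ref{sec:3}.

\begin{theorem}\label{thm:random}
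For every $r\ge2$, there is a number $p_r\ge1/(288r)$ such that every finite ordered set $V$ carries a random $r$-graph $G$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every outcome of $G$ is locally bipartite.
\item Every $r$-subset of $V$ is an edge with probability exactly $p_r$.
\item There are independent random variables $\omega_X$, indexed by the nonempty sets $X\subseteq V$, such that the event $A\in G$ is determined by the variables $\omega_X$ with $X\subseteq A$.
\end{enumerate}
\end{theorem}

We need three lemmas. The first describes the structure that will appear inside one part.

\begin{lemma}\label{lem:alternating}
Let $W$ be an ordered set, let $t\ge2$, and let $\ell_1,\ldots,\ell_{t-1}$ be functions from $W$ to $\mathbb F_2$. Let $\mathcal C$ consist of all sets $\{x_1<\cdots<x_t\}\subseteq W$ such that
\begin{equation}\label{eq:alternating}
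\ell_i(x_i)+\ell_i(x_{i+1})=1\qquad\text{for every }i\in[t-1].
\end{equation}
Then $\mathcal C$ is locally bipartite.
\end{lemma}

\begin{proof}
Fix $T=\{w_1<\cdots<w_{t-2}\}$. Adding a constant to one of the functions does not change $\mathcal C$. By adjusting $\ell_2,\ldots,\ell_{t-1}$ in this order, we may assume that
\begin{equation}\label{eq:gluing}
\ell_i(w_i)+\ell_{i+1}(w_i)=1\qquad\text{for every }i\in[t-2].
\end{equation}
For $x\notin T$, let $g(x)\in[t-1]$ be the rank of $x$ in $T+x$, and give $x$ the colour $\ell_{g(x)}(x)$.

Suppose that $x<y$ are adjacent in the link of $T$. Put $g=g(x)$ and $g'=g(y)$, so that $g\le g'$. The elements of ranks $g,\ldots,g'+1$ in $T+x+y$ are $x,w_g,\ldots,w_{g'-1},y$. Summing \eqref{eq:alternating} over $i=g,\ldots,g'$ gives, in $\mathbb F_2$,
$$\ell_g(x)+\ell_{g'}(y)+\sum_{i=g}^{g'-1}\bigl(\ell_i(w_i)+\ell_{i+1}(w_i)\bigr)=g'-g+1.$$
By \eqref{eq:gluing}, the sum over $i$ equals $g'-g$. Hence $x$ and $y$ have different colours.
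\end{proof}

For the rest of this section, fix $r\ge2$ and put
$$q=4r,\qquad \lambda_i=(i+1)!,\qquad b_i=\left\lfloor\frac{2q}{2^i\,i!}\right\rfloor\qquad(i\ge0).$$
Let $V=V_1\cup\cdots\cup V_q$ be a partition, in which empty parts are allowed. For a set $A\subseteq V$ with $|A|\le r$, define its \emph{layers} by
$$S_i(A)=\{v\in[q]:|A\cap V_v|\ge i\}\qquad(i\ge0).$$
In particular, $S_0(A)=[q]$. We call $A$ \emph{balanced} if $|S_i(A)|\le b_i$ for all $i\ge0$. Every subset of a balanced set is balanced.

We now define the local colours. For $1\le i\le r-1$ and $0\le k\le i+1$, let $\gamma_{i,k}$ be a function from the subsets of $V$ to $\mathbb F_2$ with $\gamma_{i,k}(\emptyset)=1$. The partition and these functions will be chosen at random later. The next two lemmas hold for every choice.

For $v\in S_{i+1}(A)$, let $e_{i,v}(A)$ be the pair formed by the elements of ranks $i$ and $i+1$ in $A\cap V_v$. An \emph{$i$-transversal} of $A$ is a set obtained by choosing one element from each of the pairs $e_{i,v}(A)$ with $v\in S_{i+1}(A)$. If $S_{i+1}(A)$ is empty, then the only $i$-transversal is the empty set. Put
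$$\beta_{i,k}(A)=\sum_{X\text{ an $i$-transversal of }A}\gamma_{i,k}(X)\in\mathbb F_2.$$
Let $\varphi_i(A)$ be the least $k\in\{0,\ldots,i+1\}$ with $\beta_{i,k}(A)=1$. If there is no such $k$, put $\varphi_i(A)=0$. We call $A$ \emph{nondegenerate} if such a $k$ exists for every $i\in[r-1]$. Finally, define the integer
$$\varphi(A)=\sum_{i=1}^{r-1}\frac{\lambda_i}{2}\,\varphi_i(A).$$
Since $\lambda_1/2=1$ and $\lambda_{i+1}=(i+2)\lambda_i$, this is a mixed-radix expansion with digits $\varphi_i(A)$. Thus $\varphi(A)$ determines all its digits, and the terms with $i<t$ have total less than $\lambda_t/2$.

\begin{lemma}\label{lem:colour}
Let $v\in[q]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|B|<r$, $x\in V_v\setminus B$ and $t=|(B+x)\cap V_v|$, then
$$|\varphi(B+x)-\varphi(B)|<\lambda_t/2.$$
\item Let $\mathcal A$ be a family of nondegenerate $r$-sets that agree outside $V_v$, have $t\ge2$ elements in $V_v$, and have the same value of $\varphi$. Then the $t$-graph $\{A\cap V_v:A\in\mathcal A\}$ is locally bipartite.
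\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ge t$, the index $v$ belongs to neither $S_{i+1}(B)$ nor $S_{i+1}(B+x)$. Hence $B$ and $B+x$ have the same $i$-transversals, and $\varphi_i(B)=\varphi_i(B+x)$. The remaining digits contribute a number in $[0,\lambda_t/2)$ to each of $\varphi(B)$ and $\varphi(B+x)$. This proves (i).

For (ii), let $Y$ be the common part of the members of $\mathcal A$ outside $V_v$, and let $k_i$ be their common value of $\varphi_i$. For $i\in[t-1]$ and $x\in V_v$, define
$$\ell_i(x)=\sum_{X\text{ an $i$-transversal of }Y}\gamma_{i,k_i}(X+x).$$
Take $A\in\mathcal A$ and write $A\cap V_v=\{x_1<\cdots<x_t\}$. The $i$-transversals of $A$ are exactly the sets $X+x_i$ and $X+x_{i+1}$, where $X$ is an $i$-transversal of $Y$. Since $A$ is nondegenerate,
$$\ell_i(x_i)+\ell_i(x_{i+1})=\beta_{i,k_i}(A)=1.$$
The functions $\ell_i$ do not depend on $A$, so Lemma~\ref{lem:alternating} applies.
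\end{proof}

We next define the checksum. For $i\ge1$, let
$$I_i(A)=\bigl|\{(u,v)\in S_{i-1}(A)\times S_i(A):u<v\}\bigr|.$$
Given integers $\mu_1,\mu_2,\ldots$, put
\begin{equation}\label{eq:label}
h(A)=\varphi(A)+\sum_{i\ge1}\Bigl((-1)^i\lambda_iI_i(A)+\mu_i|S_i(A)|\Bigr).
\end{equation}
All terms with $i>|A|$ vanish. The following lemma shows that a single residue of $h$, to a modulus linear in $r$, identifies both the part of an inserted vertex and the resulting local colour.

\begin{lemma}\label{lem:checksum}
There are integers $1\le Q\le144r$ and $\mu_1,\mu_2,\ldots$, depending only on $r$, with the following property. Let $B$ be a balanced $(r-1)$-set, and let $x,z\notin B$. If
$$h(B+x)\equiv h(B+z)\pmod Q,$$
then $x$ and $z$ lie in the same part and $\varphi(B+x)=\varphi(B+z)$.
\end{lemma}

\begin{proof}
For $t\ge1$, let $W_t$ be the set of integers $y$ with
$$-\lambda_{t+1}b_{t+1}-\frac{\lambda_t}2<y\le\lambda_tb_{t-1}-\frac{\lambda_t}2.$$
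It consists of $\lambda_tb_{t-1}+\lambda_{t+1}b_{t+1}$ consecutive integers, and it is empty for all large $t$. Put $Q=\sum_{t\ge1}|W_t|$. Then $Q\ge1$ and
$$Q\le2q\sum_{t\ge1}\frac{t(t+1)}{2^{t-1}}+2q\sum_{i\ge2}\frac{i+1}{2^i}=32q+4q=144r.$$
Choose the integers $\mu_t$ so that the intervals $\mu_t+(-1)^tW_t$ form a partition of $[Q]$.

Let $x\in V_v\setminus B$ and $t=|(B+x)\cap V_v|$. Inserting $x$ adds $v$ to the layer $S_t$ and leaves all other layers unchanged. Therefore $I_t$ increases by the number of $u\in S_{t-1}(B)$ with $u<v$, and $I_{t+1}$ increases by the number of $u\in S_{t+1}(B)$ with $u>v$. No other $I_i$ changes. Define
$$f_t(v)=\lambda_t\bigl|\{u\in S_{t-1}(B):u<v\}\bigr|-\lambda_{t+1}\bigl|\{u\in S_{t+1}(B):u>v\}\bigr|$$
and $\theta_x=(-1)^t\bigl(\varphi(B+x)-\varphi(B)\bigr)$. By \eqref{eq:label},
\begin{equation}\label{eq:increment}
h(B+x)-h(B)=\mu_t+(-1)^t\bigl(f_t(v)+\theta_x\bigr).
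\end{equation}
Since $B$ is balanced and $v\in S_{t-1}(B)$, we have
$$-\lambda_{t+1}b_{t+1}\le f_t(v)\le\lambda_t(b_{t-1}-1).$$
Also, $|\theta_x|<\lambda_t/2$ by Lemma~\ref{lem:colour}(i). Hence $f_t(v)+\theta_x\in W_t$, and the increment \eqref{eq:increment} lies in the interval $\mu_t+(-1)^tW_t\subseteq[Q]$.

Now let $z\in V_{v'}\setminus B$ satisfy the assumed congruence. The increments for $x$ and $z$ both lie in $[Q]$, so they are equal as integers. They therefore lie in the same interval of the partition. It follows that $|(B+z)\cap V_{v'}|=t$ and
\begin{equation}\label{eq:equal}
f_t(v)+\theta_x=f_t(v')+\theta_z.
\end{equation}

Suppose that $v\ne v'$, say $v<v'$. When we pass from $v$ to $v'$, the first count in the definition of $f_t$ grows by at least one, because $v\in S_{t-1}(B)$. The second count does not grow. Thus $f_t(v')-f_t(v)\ge\lambda_t$, whereas $|\theta_x-\theta_z|<\lambda_t$. This contradicts \eqref{eq:equal}. Hence $v=v'$, and \eqref{eq:equal} gives $\theta_x=\theta_z$, that is, $\varphi(B+x)=\varphi(B+z)$.
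\end{proof}

We can now prove Theorem~\ref{thm:random}.

\begin{proof}[\bfseries Proof of Theorem \ref{thm:random}]
Place each vertex of $V$ in one of the $q$ parts uniformly at random. For all $i$, $k$ and nonempty $X\subseteq V$, let $\gamma_{i,k}(X)$ be a uniformly random element of $\mathbb F_2$. All these choices are independent. Call an $r$-set \emph{good} if it is balanced and nondegenerate.

\begin{claim}\label{claim:good}
Every $r$-set $A$ is good with probability at least $1/2$.
\end{claim}

\begin{proof}
For $i\in\{0,1\}$, we always have $|S_i(A)|\le q\le b_i$. For $i\ge2$, a union bound within each part gives
$$\mathbb E\,|S_i(A)|\le q\binom riq^{-i}\le\frac{q}{4^i\,i!}.$$
Since $|S_i(A)|$ is an integer, the event $|S_i(A)|>b_i$ implies $|S_i(A)|>2q/(2^i\,i!)$. By Markov's inequality, it has probability at most $2^{-i-1}$. Thus $A$ is unbalanced with probability at most $\sum_{i\ge2}2^{-i-1}=1/4$.

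Now condition on the partition. If $S_{i+1}(A)$ is empty, then $\beta_{i,0}(A)=1$. Otherwise, each $\beta_{i,k}(A)$ is a nonempty sum of independent uniform bits, and different values of $k$ use different bits. The $i+2$ sums are then all zero with probability $2^{-i-2}$. Thus $A$ is degenerate with probability at most $\sum_{i\ge1}2^{-i-2}=1/4$.
\end{proof}

Take $Q$ and $\mu_1,\mu_2,\ldots$ from Lemma~\ref{lem:checksum}. For a residue $\kappa$ modulo $Q$, let
$$G_\kappa=\left\{A\in\binom Vr:A\text{ is good and }h(A)\equiv\kappa\pmod Q\right\}.$$

\begin{claim}\label{claim:bipartite}
For every outcome of the random choices, each $G_\kappa$ is locally bipartite.
\end{claim}

\begin{proof}
Suppose that the link of some $(r-2)$-set $T$ contains a cycle $x_1\cdots x_m$ with $m$ odd. Read indices modulo $m$ and put $A_i=T+x_i+x_{i+1}$.

The set $B=T+x_i$ is balanced, since it is contained in $A_i$. Moreover, $A_{i-1}=B+x_{i-1}$ and $A_i=B+x_{i+1}$ have the same value of $h$ modulo $Q$. By Lemma~\ref{lem:checksum}, the vertices $x_{i-1}$ and $x_{i+1}$ lie in the same part, and $\varphi(A_{i-1})=\varphi(A_i)$.

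This holds for every $i$. As $m$ is odd, all vertices of the cycle lie in one part $V_v$. Consequently, the nondegenerate sets $A_1,\ldots,A_m$ agree outside $V_v$ and have the same value of $\varphi$. By Lemma~\ref{lem:colour}(ii), the family $\{A_i\cap V_v:i\in[m]\}$ is locally bipartite. But the link of $T\cap V_v$ in this family contains the odd cycle $x_1\cdots x_m$, a contradiction.
\end{proof}

Let $\omega_X$ record all values $\gamma_{i,k}(X)$ and, when $X$ is a singleton, the part containing its vertex. The event $A\in G_\kappa$ is determined by the variables $\omega_X$ with $\emptyset\ne X\subseteq A$. The rule that determines it uses only the order of $A$, so its probability depends only on $r$ and $\kappa$.

By Claim~\ref{claim:good}, these $Q$ probabilities have sum at least $1/2$. Choose $\kappa$ so that the probability is largest, and denote this probability by $p_r$. Then $p_r\ge1/(2Q)\ge1/(288r)$, and $G=G_\kappa$ has all three required properties.
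\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:main}]
Apply Theorem~\ref{thm:random} with $V=[n]$. The expected number of edges is $p_r\binom nr$, so some outcome has at least $\frac1{288r}\binom nr$ edges.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary \ref{cor:graphs}]
Let $\chi(F)=3$. A locally bipartite $r$-graph contains no copy of $F(r)$, so Theorem~\ref{thm:main} gives the lower bound in (i).

The upper bound is known~\cite{PYZ}, and we recall the argument. The graph $F$ is contained in a blow-up of a triangle, so $F(r)$ is contained in a blow-up of $H_3^r$. Blowing up a hypergraph does not change its Tur\'an density~\cite[Theorem~2.2]{Keevash}. Hence $\pi(F(r))\le\pi(H_3^r)\le1/r$.

Part (ii) follows from (i) and the results of~\cite{Erdos,EIL} stated in the introduction.
\end{proof}

\section{Results for uniformly dense \texorpdfstring{$r$}{r}-graphs}\label{sec:3}

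We use the following form of the bounded differences inequality.

\begin{lemma}[McDiarmid~\cite{McDiarmid}]\label{lem:mcdiarmid}
Let $Z$ be a real function of finitely many independent random variables $\xi_S$. Suppose that changing $\xi_S$ alone changes $Z$ by at most $c_S$. Then, for every $u>0$,
$$\mathbb P(Z\le\mathbb EZ-u)\le\exp\left(-\frac{2u^2}{\sum_Sc_S^2}\right).$$
\end{lemma}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:uniform}]
Taking $\Gamma$ to be complete shows that $\pi_j(F(r))\le\pi(F(r))$. The upper bound therefore follows from Corollary~\ref{cor:graphs}.

For the lower bound, let $n$ be large. For each $j$-set $J\subseteq[n]$, let $G_J$ be the random $(r-j)$-graph given by Theorem~\ref{thm:random} on the vertices larger than $\max J$. Give each $(j+1)$-set $S\subseteq[n]$ a uniformly random label $\tau(S)\in[j+2]$. The labels and the hypergraphs $G_J$ are all independent.

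Let $H$ consist of the sets $A=\{a_1<\cdots<a_r\}$ that satisfy both of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A\setminus J\in G_J$, where $J=\{a_1,\ldots,a_j\}$;
\item $\tau(\{a_1,\ldots,a_{j+2}\}\setminus\{a_i\})=i$ for every $i\in[j+2]$.
\end{enumerate}
Every $r$-set belongs to $H$ with the same probability
$$d=\frac{p_{r-j}}{(j+2)^{j+2}}\ge\frac1{288(j+2)^{j+2}\,r}.$$

\begin{claim}\label{claim:uniform-bipartite}
Every outcome of $H$ is locally bipartite.
\end{claim}

\begin{proof}
For $x\in A$, let $\rho(A,x)$ be the minimum of $j+2$ and the rank of $x$ in $A$. Suppose that $B+x$ and $B+z$ are edges of $H$. By (b), the label of the set of the first $j+1$ elements of $B$ equals both $\rho(B+x,x)$ and $\rho(B+z,z)$.

If this common value is less than $j+2$, then $x$ and $z$ have the same rank in their respective edges. Otherwise, both edges begin with the same $j+1$ elements. In either case,
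\begin{equation}\label{eq:ranks}
\rho(B+x,x)=\rho(B+z,z)\quad\text{and}\quad\rho(B+x,y)=\rho(B+z,y)\ \text{ for all }y\in B.
\end{equation}

Suppose now that the link of $T$ contains a cycle $x_1\cdots x_m$ with $m$ odd. Put $A_i=T+x_i+x_{i+1}$ and
$$P_i=\bigl(\rho(A_i,x_i),\rho(A_i,x_{i+1})\bigr),$$
with indices modulo $m$. Applying \eqref{eq:ranks} to $B=T+x_i$ shows that $P_i$ is the reverse of $P_{i-1}$. Since $m$ is odd, each $P_i$ is its own reverse.

Distinct elements of an edge have distinct ranks, so $P_i=(j+2,j+2)$ for every $i$. Thus every $A_i$ begins with the set $J$ of the first $j$ elements of $T$. By (a), the cycle lies in the link of $T\setminus J$ in $G_J$. This contradicts Theorem~\ref{thm:random}(i).
\end{proof}

\begin{claim}\label{claim:dense}
For every $\eta>0$ and all sufficiently large $n$, some outcome of $H$ is $(d,\eta,j)$-dense.
\end{claim}

\begin{proof}
Let $S\subseteq[n]$ have between $j+1$ and $r$ elements, and let $J$ be the set of its first $j$ elements. Let $\xi_S$ record the variable $\omega_{S\setminus J}$ used for $G_J$ and, if $|S|=j+1$, the label $\tau(S)$. These variables are independent. By Theorem~\ref{thm:random}(iii), the event $A\in H$ is determined by the variables $\xi_S$ with $S\subseteq A$.

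Fix a $j$-graph $\Gamma$ on $[n]$, and put $Z=|H\cap\mathcal K_r(\Gamma)|$. Then $\mathbb EZ=d\,|\mathcal K_r(\Gamma)|$. Changing $\xi_S$ changes $Z$ by at most $c_S=n^{r-|S|}$, and
$$\sum_Sc_S^2\le\sum_{i=j+1}^rn^i\,n^{2(r-i)}\le r\,n^{2r-j-1}.$$
By Lemma~\ref{lem:mcdiarmid},
$$\mathbb P\bigl(Z\le d\,|\mathcal K_r(\Gamma)|-\eta n^r\bigr)\le\exp\left(-\frac{2\eta^2n^{j+1}}r\right).$$
There are at most $2^{n^j}$ choices of $\Gamma$. For large $n$, the sum of these probabilities over all $\Gamma$ is less than one.
\end{proof}

By Claims~\ref{claim:uniform-bipartite} and~\ref{claim:dense}, for every $\eta>0$ there are arbitrarily large locally bipartite $(d,\eta,j)$-dense $r$-graphs. None of them contains $F(r)$. Hence $\pi_j(F(r))\ge d$, which proves the theorem.
\end{proof}

\end{document}
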